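\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dg}{^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Geodesic nets with three and four boundary vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many balanced vertices a geodesic net with $n$ boundary vertices can have on a complete plane without focal points: none if $n\le2$, one if $n=3$, and arbitrarily many if $n\ge4$.

The case $n=3$ extends Parsch's theorem for nonpositive curvature. The case $n=4$ proves a conjecture of Nabutovsky and Parsch. In the Euclidean plane, the nets can be chosen irreducible and with the corners of a square as their boundary.

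We also show that the bound for $n=3$ fails on every surface with conjugate points. This disproves a conjecture of Parsch about planes of small total positive curvature.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic net is a network of geodesic segments, all under the same tension, which is in equilibrium except at a few vertices where it is held in place. Parsch \cite{P3} discovered that on a nonpositively curved plane, three such vertices can support only one junction. He asked what happens with more vertices, or with some positive curvature. This paper treats both questions.

\subsection{Geodesic nets}

We use the terminology of \cite{P3}.

\begin{definition}
A \emph{geodesic net} on a Riemannian surface is a finite connected embedded graph with geodesic edges. A vertex is \emph{balanced} if its degree is at least $3$ and the outgoing unit tangent vectors of its edges add up to zero. The remaining vertices are the \emph{unbalanced} or \emph{boundary} vertices.
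\end{definition}

Edges carry no multiplicities, and degrees are not restricted. Loops and distinct edges with the same endpoints are permitted, but can occur only in Section~\ref{sect:positive}. A net is \emph{irreducible} if no nonempty proper subset of its edges is in equilibrium at all balanced vertices of the net.

\subsection{Main question}

How many balanced vertices can a given number of unbalanced vertices support?

Recall that a surface has \emph{no focal points} if along every geodesic the solution of $j''+Kj=0$, $j(0)=0$, $j'(0)=1$ satisfies $j'(t)>0$ for $t>0$. This holds if $K\le0$, and also for certain metrics whose curvature changes sign \cite{Gu,OS}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Sigma$ be the plane with a complete metric without focal points. A geodesic net on $\Sigma$ with three unbalanced vertices has at most one balanced vertex. For each $n\ge4$, there are geodesic nets on $\Sigma$ with exactly $n$ unbalanced vertices and arbitrarily many balanced vertices.
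\end{theorem}

The second assertion holds on every Riemannian surface. It comes from the following result, which proves Conjecture 3.2.2 of \cite{NP}, including the suggestion made there that a square should suffice.

\begin{theorem}\label{thm:square}
There are irreducible geodesic nets in the Euclidean plane with arbitrarily many balanced vertices whose unbalanced vertices are the four corners of a square.
\end{theorem}

\subsection{Regarding the hypothesis on the metric}

In \cite[Section 8]{P3} it is conjectured that the bound for three vertices survives in positive curvature as long as the net encloses total curvature less than $\pi$. In \cite[Section 3.1]{NP} it is left open whether some smaller bound on the total positive curvature suffices. No such bound does, because of the following necessary condition (see Corollary~\ref{cor:positive}).

\begin{theorem}\label{thm:conjugate}
Every Riemannian surface with conjugate points carries a geodesic net with three unbalanced vertices and at least two balanced vertices.
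\end{theorem}

For complete planes, this leaves undecided only the metrics that have focal points but no conjugate points.

\subsection{Previous results}

For $K\le0$, the first assertion of Theorem~\ref{thm:main} is the main theorem of \cite{P3}. Its proof there compares turn angles by means of Gau\ss-Bonnet and depends on the sign of the curvature. We keep Parsch's key local lemma and replace the global argument. Nguyen \cite{Ng} used the monotonicity of angles along geodesics to prove that Fermat points exist in small triangles under an upper curvature bound. The same monotonicity will give us uniqueness, among all nets.

With four unbalanced vertices in the Euclidean plane, nets with $27$ and $28$ balanced vertices appear in \cite{P3} and \cite{NP}. Irreducible nets with $16$ and $25$ balanced vertices were found by Parsch \cite{P4} and by Parsch and Zhang \cite{PZ}. Nabutovsky and Parsch \cite{NP} constructed an unbounded family with $14$ unbalanced vertices, giving numerical evidence that its edges do not overlap. Our construction starts from the net of \cite{P4}.

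The degrees of the four corners in our examples are unbounded. So the examples do not bear on Gromov's question about unbalanced vertices of degree one, or equivalently about bounded total imbalance (see \cite{NP}).

\section{Structure of the proof}

Let $f_\Sigma(n)\in\{0,1,\dots,\infty\}$ be the least upper bound for the number of balanced vertices of nets on $\Sigma$ with $n$ unbalanced vertices. For a complete plane without focal points we will show
\[
f_\Sigma(0)=f_\Sigma(1)=f_\Sigma(2)=0,\qquad f_\Sigma(3)=1,\qquad f_\Sigma(n)=\infty\quad(n\ge4).
\]
A small tripod shows $f_\Sigma(3)\ge1$ on any surface. The upper bounds hold in a more general setting.

Call a surface $\Sigma$ \emph{simple} if for every $p$ the map $\exp_p$ is a diffeomorphism from its maximal domain in $T_p\Sigma$ onto $\Sigma$. Complete planes without conjugate points are simple, and so is an open hemisphere. Put $r_p=|\exp_p^{-1}|$. Then
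\begin{equation}\label{eq:hess}
\Hess r_p=\frac{j'}{j}\,(g-dr_p^2),
\end{equation}
where $j$ is the solution above along the geodesic from $p$. The factor $j'/j$ is the geodesic curvature of the circle centred at $p$.

\begin{theorem}\label{thm:three}
Let $G$ be a geodesic net on a simple surface with exactly three unbalanced vertices $x,y,z$. Assume that the circles centred at $x$, $y$ and $z$ have positive geodesic curvature at all interior points of the triangle $xyz$. Then $G$ has at most one balanced vertex.
\end{theorem}

The assumption is automatic without focal points. By Sturm comparison, it also holds if $K\le1/R^2$ on the triangle and its diameter is at most $\pi R/2$, which includes the range considered in \cite{Ng}. It cannot be dropped, by the example on the hemisphere in \cite[Section 8]{P3}.

Sections~\ref{sect:local} and~\ref{sect:global} collect local and global facts, and Section~\ref{sect:three} proves Theorem~\ref{thm:three}. Section~\ref{sect:square} proves Theorem~\ref{thm:square}. Section~\ref{sect:curved} transfers the construction to arbitrary surfaces, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sect:positive} proves Theorem~\ref{thm:conjugate}.

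\section{Local Properties}\label{sect:local}

\begin{lemma}\label{lem:basic}
A geodesic through a balanced vertex has edges of that vertex strictly on both of its sides. The edges at a balanced vertex of degree $4$ form two opposite pairs.
\end{lemma}

\begin{proof}
At most two edges are tangent to the geodesic, and the normal components of all edges cancel. For the second claim, write $e_1+e_2=-e_3-e_4$ and note that two unit vectors with nonzero sum are determined by that sum.
\end{proof}

The next lemma is a form of Parsch's Special Combined Angle Lemma \cite[Section 3]{P3}. We give a short proof. It uses the classical pairing trick which shows that an odd number of unit vectors in a half-plane have a sum of length at least one.

\begin{lemma}[Lone Edge Lemma]\label{lem:lone}
Consider a geodesic through a balanced vertex of degree other than $4$. If exactly one edge lies strictly on a given side of the geodesic, then this edge makes an angle between $60\dg$ and $120\dg$ with both directions of the geodesic.
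\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the unit vectors of the other edges, at angles $0\le\theta_1<\dots<\theta_m\le180\dg$ from the geodesic. Their sum $s$ is the unit vector opposite to the lone edge. Pair $e_l$ with $e_{m+1-l}$. If a unit vector lies between the two members of a pair, its inner product with their sum is nonnegative. If it lies strictly between them, the product is positive unless they are opposite.

Suppose $m=2k+1$. Since $\ip{s}{e_{k+1}}\le1$, every pair is opposite. Only one pair can be, so $m\le3$ and the degree is $2$ or $4$. This is excluded.

So $m=2k$. Projecting onto the bisector of $e_k$ and $e_{k+1}$ gives
\[
1\ge2\cos\frac{\theta_{k+1}-\theta_k}{2}.
\]
Hence $\theta_{k+1}-\theta_k\ge120\dg$, so that $\theta_k\le60\dg$ and $\theta_{k+1}\ge120\dg$. The sum of each pair is therefore a nonnegative multiple of a vector at angle $(\theta_l+\theta_{m+1-l})/2\in[60\dg,120\dg]$. Thus $s$ lies in this sector too.
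\end{proof}

\section{Global Properties}\label{sect:global}

\subsection{Lines and triangles}

On a simple surface, call maximal geodesics \emph{lines}. Two points lie on exactly one line, and each line separates the surface into two sides. Distinct lines meet at most once, and cross if they do. Consequently half-planes are convex, and the usual separation properties of triangles hold. In particular, the line through a corner and an interior point of a triangle separates the other two corners, and the three angles subtended by the sides at an interior point add up to $360\dg$.

The following is the convex hull property of \cite{P3} in this setting.

\begin{lemma}\label{lem:hull}
If a closed half-plane of a simple surface contains all unbalanced vertices of a net $G$, then its interior contains all balanced vertices.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:basic}, $G$ has points outside the half-plane. Choose a point $o$ on the boundary line $\lambda$ such that $G\cap\lambda$ lies in one open ray of $\lambda$ starting at $o$. On the part of $G$ in the opposite closed half-plane, maximize the angle at $o$ from this ray. The maximum lies strictly between $0\dg$ and $180\dg$. Let $w$ be the maximizer farthest from $o$.

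Near $w$, the net stays on one closed side of the line $ow$ and does not continue along it beyond $w$. So $w$ is neither an interior point of an edge nor a balanced vertex. It is not unbalanced either, since it lies outside the half-plane. This is a contradiction.
\end{proof}

In particular, a net whose unbalanced vertices lie on one line has no balanced vertices. This settles $n\le2$.

\begin{lemma}[Monotonicity Lemma]\label{lem:mono}
Under the assumptions of Theorem~\ref{thm:three}, let $u,v$ be two of the points $x,y,z$. If $p$ moves away from $u$ along a line through $u$, in the interior of the triangle, then $\angle upv$ strictly decreases.
\end{lemma}

\begin{proof}
We have $\cos\angle upv=\ip{\nabla r_u}{\nabla r_v}$. Its derivative in the direction $\nabla r_u$ is $\Hess r_v(\nabla r_u,\nabla r_u)$. This is positive by \eqref{eq:hess}, because $u,p,v$ are not collinear.
\end{proof}

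\subsection{Frameworks}

In constructions it is convenient to let edges cross. A \emph{framework} is a finite connected graph mapped to a surface, with some vertices designated as \emph{terminals}, such that edges become nonconstant geodesic arcs and all other (\emph{free}) vertices are balanced. It has an \emph{overlap} if some arc is covered more than once.

\begin{lemma}\label{lem:frame}
The image of a framework without overlaps is a geodesic net in which all vertices other than the terminals are balanced.
\end{lemma}

\begin{proof}
Short geodesic arcs with two common points overlap, so there are only finitely many intersection points. Declare them to be vertices. The directions at any vertex are distinct. Away from the terminals, they form a union of balanced stars and opposite pairs.
\end{proof}

\section{Proof for $f(3)=1$}\label{sect:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
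Assume that $G$ has balanced vertices. By Lemma~\ref{lem:hull}, the points of $U=\{x,y,z\}$ span a nondegenerate triangle $\Delta$ with all balanced vertices in its interior.

Let $S$ be the set of balanced vertices of degree other than $4$. By Lemma~\ref{lem:basic}, each edge can be prolonged within $G$, straight through balanced vertices of degree $4$, until both of its ends lie in $S\cup U$. A segment with both ends in $U$ is a side of $\Delta$. Hence $S\ne\emptyset$.

\medskip
\textbf{Claim 1:} Let $u,v\in U$ be distinct. If $q\in S$ minimizes $\angle vuq$, then $\angle uqv\le120\dg$.

Consider the open side of the line $uq$ that contains $v$. By the choice of $q$, the only point of $S\cup U$ on this side is $v$. So each edge at $q$ that points to this side prolongs to the segment $qv$. There is therefore at most one such edge, and by Lemma~\ref{lem:basic} exactly one. The claim follows from the Lone Edge Lemma.

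\medskip
\textbf{Claim 2:} Every $p\in S$ satisfies $\angle xpz\ge120\dg$, with equality for at most one $p$.

Let $Q\in S$ minimize $\angle yxQ$ and let $P\in S$ minimize $\angle yzP$. The lines $xQ$ and $zP$ meet at an interior point $O$ of $\Delta$. By the choice of $Q$ and $P$, the set $S$ lies in the closed triangle $xOz$. In particular, $Q$ lies on the segment $xO$ and $P$ on the segment $zO$. The Monotonicity Lemma and Claim~1 give
\[
\angle xOy\le\angle xQy\le120\dg,\qquad \angle zOy\le\angle zPy\le120\dg.
\]
Therefore $\angle xOz\ge120\dg$. For $p\in S$, prolong $xp$ until it meets the segment $zO$ at a point $p'$. Two more applications of the Monotonicity Lemma give
\[
\angle xpz\ge\angle xp'z\ge\angle xOz\ge120\dg,
\]
and equality throughout forces $p=p'=O$. This proves the claim.

\medskip
Claim~2 applies to each side of $\Delta$. Since the three angles at $p$ add up to $360\dg$, equality holds for every $p\in S$. So $S$ is a single point $O$. Every prolonged edge is now one of $Ox,Oy,Oz$ or a side of $\Delta$. No two of these cross, so there are no balanced vertices of degree $4$.
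\end{proof}

\section{Proof for $f(4)=\infty$ on the flat plane}\label{sect:square}

The net of \cite{P4} consists of an octagon suspended from the corners of a square. We will unroll the octagon into a path that winds around the centre many times, and finish both ends of the path with a vertex of degree $6$. The disturbance caused by the ends decays geometrically towards the middle. This keeps the path close to the octagon, and it also keeps different turns from overlapping.

Identify the plane with $\mathbb C$ and take the corners to be $1,i,-1,-i$. Write $e(\theta)=\cos\theta+i\sin\theta$. Angles are real numbers, with $1\dg=\pi/180=0.01745\ldots$ The \emph{slope} of a segment is its angle with the nearer coordinate axis. It lies in $[0\dg,45\dg]$ and is invariant under the symmetries of the square. All numerical intervals below are rounded outwards.

For points $x_1,\dots,x_m$, put
\[
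V(\zeta)=\sum|x_l-\zeta|,\qquad \Phi(\zeta)=-\nabla V(\zeta)=\sum\frac{x_l-\zeta}{|x_l-\zeta|}.
\]
The Hessian of $V$ is $\sum n_ln_l^{T}/|x_l-\zeta|$, where $n_l$ is a unit normal to $x_l-\zeta$.

\begin{lemma}\label{lem:solve}
Suppose $\Hess V\ge h>0$ on the closed disc $D$ of radius $R$ about $\zeta_0$. If $|w-\Phi(\zeta_0)|<hR$, then $\Phi(\zeta)=w$ has a unique solution in $D$. It depends continuously on $w$, and $|\zeta-\zeta_0|\le|w-\Phi(\zeta_0)|/h$.
\end{lemma}

\begin{proof}
The function $V+\ip{w}{\cdot}$ has positive outward derivative on $\partial D$, so it has an interior minimum. The rest follows from $|\Phi(\zeta)-\Phi(\zeta')|\ge h|\zeta-\zeta'|$.
\end{proof}

\subsection{Links}

Let $\mu=\frac{1+\sqrt3}{2}(1+i)$, so that $1,i,\mu$ form an equilateral triangle. As in the Torricelli--Melzak construction \cite{Me}, we use the short arc from $1$ to $i$ of its circumcircle:
\[
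d(\omega)=\mu-\sqrt{8/3}\,\cos\omega\;e(45\dg+\omega),\qquad|\omega|<30\dg.
\]
This arc lies in the open square. By the inscribed angle theorem, the directions from $d(\omega)$ to $1$, $\mu$ and $i$ are $-15\dg+\omega$, $45\dg+\omega$ and $105\dg+\omega$. We call the segments from $d(\omega)$ to $i$ and $1$ its \emph{legs}. The signed distances of a point $\zeta$ from the lines of the two legs are
\[
s^+(\zeta,\omega)=\ip{i-\zeta}{e(15\dg+\omega)},\qquad s^-(\zeta,\omega)=\ip{1-\zeta}{e(75\dg+\omega)}.
\]

\begin{lemma}[Link Lemma]\label{lem:link}
Let $0\le\omega\le1\dg$, $\im\zeta\le0.1$ and $\re\zeta'\le0.1$. Suppose that
\[
s^+(\zeta,\omega)=s^-(\zeta',\omega)=s\in(0,0.05],
\]
and put $b=d(\omega)-\frac{2s}{\sqrt3}\,e(45\dg+\omega)$. Then $b$ lies in the open square, $b-\zeta$ is a positive multiple of $e(105\dg+\omega)$, and $b-\zeta'$ is a positive multiple of $e(-15\dg+\omega)$.
\end{lemma}

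\begin{proof}
Since $s^\pm(b,\omega)=s$, the two differences are real multiples of the stated vectors. We have $|\mu-b|\le1.691$, so both coordinates of $b$ are at least $1.366-1.691\sin46\dg>0.14$. This gives the signs. The coordinates of $b$ are smaller than those of $d(\omega)$, so $b$ is in the open square.
\end{proof}

The \emph{link} from $\zeta$ to $\zeta'$ with parameter $\omega$ consists of the two \emph{branches} $\zeta b$ and $\zeta'b$, the \emph{stem} from $b$ to $d(\omega)$, and the two legs. It is balanced at $b$ and at $d(\omega)$. Each branch is parallel to one leg, at distance $s>0$.

\subsection{Joints}

Two consecutive links will meet at a vertex of degree $5$ that is also joined to three corners. Define
\[
\varphi_0=\arcsin(\tfrac12-\sin15\dg),\qquad p_0=\tan\varphi_0,\qquad s_0=\sin15\dg-p_0\cos15\dg.
\]
Then $13.95\dg<\varphi_0<13.96\dg$, $0.2485<p_0<0.2486$ and $0.0187<s_0<0.0188$. The point $p_0$ is a vertex of degree $5$ in the net of \cite{P4}.

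\begin{lemma}[Joint Lemma]\label{lem:joint}
Let $\Phi$ be formed with the points $1,i,-i$. For $0\le\omega'\le0.2\dg$ and $0\le\omega\le1\dg$ there is a point $a=a(\omega',\omega)=p+iq$, depending continuously on $(\omega',\omega)$, with $|a-p_0|\le0.02$ and
\begin{gather}
\Phi(a)+e(105\dg+\omega)+e(-105\dg+\omega')=0,\label{eq:joint}\\
p_0-p=\alpha\omega-\alpha'\omega',\qquad -q=\beta(\omega+\omega'),\label{eq:pq}\\
s^+(a,\omega)=s_0+A\omega-B\omega',\qquad s^-(ia,\omega')=s_0-A'\omega'+B'\omega.\label{eq:offsets}
\end{gather}
The coefficients depend on $(\omega',\omega)$ and satisfy
\begin{gather*}
\alpha,\alpha'\in[0.49,0.56],\qquad\beta\in[0.16,0.2],\\
A,A'\in[1.53,1.64],\qquad B,B'\in[0.41,0.51].
\end{gather*}
\end{lemma}

\begin{proof}
Consider a point in the disc of radius $0.02$ about $p_0$. Its segment to $1$ has length in $[0.731,0.772]$ and slope at most $1.6\dg$. Its segments to $\pm i$ have lengths in $[1.010,1.051]$ and slopes in $[12.8\dg,15.1\dg]$. Adding the three terms of $H=\Hess V$, where the off-diagonal terms of $i$ and $-i$ have opposite signs, we obtain
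\[
H_{11}\in[1.77,1.89],\qquad H_{22}\in[1.38,1.51],\qquad|H_{12}|\le0.09.
\]
In particular $H\ge1.29$. We have $\Phi(p_0)=1-2\sin\varphi_0=-e(105\dg)-e(-105\dg)$ and $\omega+\omega'<0.021<1.29\cdot0.02$. So Lemma~\ref{lem:solve} gives a continuous solution of \eqref{eq:joint} in the disc.

Put $\eta=15\dg+\omega$ and $\eta'=15\dg-\omega'$. On $[14.8\dg,16\dg]$ the sine lies in $[0.255,0.276]$ and the cosine in $[0.961,0.967]$. Below, bars denote mean values along segments in the disc. Since $\Phi$ is real on the real axis, the imaginary part of \eqref{eq:joint} reads
\[
-\bar H_{22}\,q=\cos\eta'-\cos\eta.
\]
This gives the formula for $q$, with $0.255/1.51\le\beta\le0.276/1.38$. The real part reads
\[
\bar H_{11}(p_0-p)=(\sin\eta-\sin15\dg)-(\sin15\dg-\sin\eta')+\bar H_{12}\,q.
\]
As $|\bar H_{12}\beta|\le0.018$, this gives the formula for $p$, with $0.943/1.89\le\alpha,\alpha'\le0.985/1.77$.

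Finally,
\[
s^+(a,\omega)=(1-q)\sin\eta-p\cos\eta,\qquad s^-(ia,\omega')=(1+q)\sin\eta'-p\cos\eta'.
\]
The derivative of $\sin\theta-p_0\cos\theta$ on $[14.8\dg,16\dg]$ lies in $[1.024,1.036]$. Substituting \eqref{eq:pq}, we get \eqref{eq:offsets} with
\begin{align*}
A&=\gamma+\beta\sin\eta+\alpha\cos\eta,& B&=\alpha'\cos\eta-\beta\sin\eta,\\
A'&=\gamma'+\beta\sin\eta'+\alpha'\cos\eta',& B'&=\alpha\cos\eta'-\beta\sin\eta'
\end{align*}
for some $\gamma,\gamma'\in[1.024,1.036]$. The stated bounds follow.
\end{proof}

\subsection{Ends}

Let $\Phi_*$ be formed with the five points $1,i,-1,-i,i\mu$. Put $c_*=0.09+0.19i$, and let $D_*$ be the disc of radius $0.009$ about $c_*$. Direct evaluation gives the following table, whose middle columns are rounded to the digits shown.
\[
\begin{array}{c|c|r|c}
\text{point}&\text{distance from }c_*&\text{unit vector from }c_*&\text{directions from }D_*\\\hline
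1&0.9296&0.97889-0.20438i&[-12.4\dg,-11.2\dg]\\
i&0.8150&-0.11043+0.99388i&[95.7\dg,97.0\dg]\\
-1&1.1064&-0.98514-0.17172i&[189.4\dg,190.4\dg]\\
-i&1.1934&-0.07541-0.99715i&[265.2\dg,266.2\dg]\\
i\mu&1.8716&-0.77794+0.62834i&[140.7\dg,141.4\dg]
\end{array}
\]

\begin{lemma}[End Lemma]\label{lem:end}
For $0\le\omega\le1\dg$ there is a point $c(\omega)\in D_*$, depending continuously on $\omega$, with
\begin{equation}\label{eq:end}
\Phi_*(c(\omega))+e(-15\dg+\omega)=0.
\end{equation}
Moreover, $s^-(c(0),0)>0.04$ and $s^-(c(1\dg),1\dg)<0.042$.
\end{lemma}

\begin{proof}
For unit vectors $n,n'$ we have $nn^T+n'n'^T\ge1-|\ip{n}{n'}|$. Apply this to the first two rows of the table and to the next two. It shows that the Hessian on $D_*$ is at least
\[
\frac{1-0.34}{0.94}+\frac{1-0.27}{1.21}>1.3.
\]
By the table, $\Phi_*(c_*)$ is within $10^{-4}$ of $-0.9700+0.2490i$. So $|\Phi_*(c_*)+e(-15\dg+\omega)|$ is at most $0.011$ for all $\omega\in[0,1\dg]$, and at most $0.0073$ for $\omega=1\dg$. Since $0.011<1.3\cdot0.009$, Lemma~\ref{lem:solve} provides $c(\omega)$, with $|c(1\dg)-c_*|\le0.0057$.

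Now $s^-(c_*,\omega)=0.91\sin(15\dg-\omega)-0.19\cos(15\dg-\omega)$ exceeds $0.051$ at $\omega=0$ and is less than $0.036$ at $\omega=1\dg$. As $s^-$ is $1$-Lipschitz in its first argument, both inequalities follow.
\end{proof}

The point $i\mu$ is not a corner, so we realize its pull by a tripod. The direction from $c=c(\omega)$ to $i\mu$ is $135\dg+\omega_*$ with $\omega_*\in[5.7\dg,6.4\dg]$, and $|i\mu-c|>\sqrt{8/3}$. Hence $i\,d(\omega_*)$ lies strictly between $c$ and $i\mu$. The \emph{end} at $c$ consists of the segments from $c$ to the four corners and to $i\,d(\omega_*)$, together with the segments from $i\,d(\omega_*)$ to $i$ and $-1$. It is balanced at $i\,d(\omega_*)$.

\subsection{Assembling the framework}

Fix $N\ge1$ and put $\omega_0=0$. Given parameters $\omega_k\in[0,5^{k-N}\cdot1\dg]$ for $1\le k\le N$, write $a_k=a(\omega_{k-1},\omega_k)$ and $c=c(\omega_N)$. Define
\begin{align*}
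E_k&=s^+(a_k,\omega_k)-s^-(ia_{k+1},\omega_k)\qquad(1\le k<N),\\
E_N&=s^+(a_N,\omega_N)-s^-(c,\omega_N).
\end{align*}

\begin{lemma}\label{lem:parameters}
The parameters can be chosen so that $E_1=\dots=E_N=0$. They then satisfy $\omega_k>0$ and $\omega_k\ge5\omega_{k-1}$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
We use the Poincar\'e--Miranda theorem \cite{Ku}: a continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if, for each $k$, its $k$-th component is nonpositive on the $k$-th lower face and nonnegative on the $k$-th upper face.

For $k<N$, \eqref{eq:offsets} gives
\begin{equation}\label{eq:rec}
E_k=(A+A')\omega_k-B\omega_{k-1}-B'\omega_{k+1},
\end{equation}
where $A,B$ belong to $a_k$ and $A',B'$ to $a_{k+1}$. This is nonpositive if $\omega_k=0$. On the upper face it is at least $(3.06-0.51/5-0.51\cdot5)\,\omega_k>0$. If $\omega_N=0$, then $E_N\le s_0-0.04<0$. If $\omega_N=1\dg$, then
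\[
E_N\ge0.0187+(1.53-0.51/5)\cdot0.01745-0.042>0.
\]
So a zero exists.

If $\omega_1=0$, then \eqref{eq:rec} forces all $\omega_k$ to vanish, contradicting $E_N=0$. Hence $\omega_1>0$. If $\omega_k\ge5\omega_{k-1}$ and $k<N$, then \eqref{eq:rec} gives $0.51\,\omega_{k+1}\ge(3.06-0.51/5)\,\omega_k$, so $\omega_{k+1}\ge5\omega_k$. The lemma follows by induction.
\end{proof}

Fix such parameters. By \eqref{eq:offsets}, the numbers $s^+(a_k,\omega_k)$ and the number $s^+(\bar a_1,0)=s^-(ia_1,0)$ lie in $[s_0,0.05]$. So the Link Lemma provides all links used below. Put $v_k=i^ka_k$, and let $T$ consist of the following pieces:
\begin{itemize}
\item for $1\le k\le N$, the segments from $a_k$ to $1,i,-i$, multiplied by $i^k$;
\item for $1\le k<N$, the link from $a_k$ to $ia_{k+1}$ with parameter $\omega_k$, multiplied by $i^k$;
\item the link from $a_N$ to $c$ with parameter $\omega_N$ and the end at $c$, both multiplied by $i^N$.
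\end{itemize}
Let $\rho(\zeta)=i\bar\zeta$ be the reflection that exchanges $1$ and $i$. Let $L$ be the link from $\rho(v_1)=\bar a_1$ to $v_1=ia_1$ with parameter $0$. It is symmetric under $\rho$. Set
\[
\Gamma_N=\rho(T)\cup L\cup T.
\]

The two branches at $v_k$ leave it in the directions $i^ke(105\dg+\omega_k)$ and
\[
i^{k-1}e(-15\dg+\omega_{k-1})=i^ke(-105\dg+\omega_{k-1}).
\]
So $v_k$ is balanced by \eqref{eq:joint}. The vertex $i^Nc$ is balanced by \eqref{eq:end}. The mirror images of these vertices are balanced by symmetry. Thus $\Gamma_N$ is a framework whose terminals are the four corners and whose free vertices lie in the open square.

\subsection{Excluding overlaps}

\begin{lemma}\label{lem:nooverlap}
No two edges of $\Gamma_N$ lie on a common line.
\end{lemma}

\begin{proof}
Write $a_k=p+iq$, and let $\chi_k,\varphi_k^+,\varphi_k^-$ be the slopes of its segments to $1,i,-i$. From \eqref{eq:pq} and $\omega_{k-1}\le\omega_k/5$ we get
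\[
p_0-p\in[0.37,0.56]\,\omega_k,\qquad -q\in[0.16,0.24]\,\omega_k.
\]
It follows that
\begin{align*}
\tan\chi_k&=\frac{-q}{1-p}\in[0.2,0.32]\,\omega_k,\\
p_0-\tan\varphi_k^\pm&=\frac{p_0-p\mp p_0q}{1\mp q}\in[0.3,0.7]\,\omega_k.
\end{align*}
In each line the intervals for different $k$ are disjoint, because $\omega_{k+1}\ge5\omega_k>0$. Also $\varphi_k^+\ne\varphi_k^-$, because $q\ne0$. So these $3N$ slopes are distinct. The complete list of slopes in $T$ is as follows.
\[
\begin{array}{l|l}
\text{edges}&\text{slopes}\\\hline
\text{joints to corners}&\chi_k\in(0\dg,1\dg),\quad\varphi_k^\pm\in(13\dg,14\dg)\\
\text{branches and legs}&15\dg\pm\omega_k\in[14\dg,16\dg]\setminus\{15\dg\}\\
\text{stems}&45\dg-\omega_k\in[44\dg,45\dg)\\
c\text{ to corners}&[3.8\dg,4.8\dg],\ [5.7\dg,7.0\dg],\ [9.4\dg,10.4\dg],\ [11.2\dg,12.4\dg]\\
\text{tripod of the end}&[8.6\dg,9.3\dg],\ [20.7\dg,21.4\dg],\ [38.6\dg,39.3\dg]
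\end{array}
\]
In the last two rows, each interval contains the slope of one edge.

So two edges of $T$ have equal slopes only if they are a branch and the parallel leg of the same link, and these lie on different lines. The same holds in $\rho(T)$. The slopes in $L$ are $15\dg$ and $45\dg$, which do not occur in $T$, and no two edges of $L$ are collinear.

Finally, let $\sigma,\sigma'$ be edges of $T$ such that $\sigma$ and $\rho(\sigma')$ are collinear. Then $\sigma$ and $\sigma'$ have the same slope, so they are equal or parallel. Hence $\sigma$ is parallel to $\rho(\sigma)$. This requires slope $45\dg$, which does not occur in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Lemmas~\ref{lem:frame} and~\ref{lem:nooverlap}, the image $G_N$ of $\Gamma_N$ is a geodesic net. Each corner has edges, all pointing into the square, so the unbalanced vertices are exactly the corners. Any two of $v_1,\dots,v_N$ are joined to a common corner, so they are distinct points by Lemma~\ref{lem:nooverlap}. Thus $G_N$ has at least $N$ balanced vertices. It also has at least $N$ different slopes.

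To find irreducible examples, call a set of edges of $G_N$ \emph{stationary} if it is in equilibrium at all vertices other than the corners. The difference of two nested stationary sets is stationary. So $G_N$ is a union of minimal nonempty stationary sets. Each of these is connected, and becomes an irreducible net once its vertices of degree $2$ other than corners are erased.

Suppose that the irreducible nets so obtained, for all $N$, had a bounded number of balanced vertices. Then they would realize only finitely many abstract graphs with labelled corners. For a fixed graph, total length is a convex function of the positions of the free vertices, and every balanced realization minimizes it. Along the linear interpolation between two such realizations it is constant, so each of its convex summands is affine. This forces corresponding edges to be parallel. Hence only finitely many slopes would occur in all the $G_N$ together, a contradiction.

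Lastly, a net with at least two balanced vertices uses all four corners, by Lemma~\ref{lem:hull} and Theorem~\ref{thm:three}.
\end{proof}

\section{The case of arbitrary curvature}\label{sect:curved}

\begin{theorem}\label{thm:any}
On every Riemannian surface $\Sigma$ we have $f_\Sigma(n)=\infty$ for all $n\ge4$.
\end{theorem}

\begin{proof}
We first check that $\Gamma_N$ is a nondegenerate critical point of Euclidean length. For displacements $\xi_v$ of the vertices that vanish at the corners, the second variation is
\[
\sum_{\text{edges }uv}\frac{|(\xi_u-\xi_v)^\perp|^2}{|u-v|},
\]
where $\perp$ denotes the component normal to the edge. Suppose it is zero. Each free vertex, except for the points $b$ of the links, has two nonparallel edges to corners, so its displacement vanishes. Each point $b$ then has two nonparallel edges to undisplaced vertices. So $\xi=0$.

Take normal coordinates at a point of $\Sigma$ and consider the rescaled metrics $g_\varepsilon(\zeta)=g(\varepsilon\zeta)$. They depend smoothly on $\varepsilon$, and $g_0$ is Euclidean. Keep the corners fixed and replace the edges by short $g_\varepsilon$-geodesics. By the implicit function theorem, for small $\varepsilon$ the total length has a critical point near $\Gamma_N$. This is a framework for $g_\varepsilon$ that converges to $\Gamma_N$ as $\varepsilon\to0$.

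For small $\varepsilon$ it has no overlaps, since otherwise two edges of the limit would be collinear. The points $v_k$ remain distinct and the corners remain unbalanced. Scaling back gives a net on $\Sigma$ with four unbalanced and at least $N$ balanced vertices.

For $n>4$, attach $n-4$ short edges to one corner. Let them point away from the square, in distinct directions chosen so that the corner stays unbalanced.
\end{proof}

A complete plane without focal points has no conjugate points and is therefore simple. So Theorems~\ref{thm:three} and~\ref{thm:any} prove Theorem~\ref{thm:main}.

\section{Geodesic nets in the case of conjugate points}\label{sect:positive}

\begin{proof}[Proof of Theorem~\ref{thm:conjugate}]
We will find two tripods with the same three ends.

Let $\gamma$ be a unit speed geodesic such that $\gamma(t_0)$ is the first point conjugate to $F=\gamma(0)$. A first conjugate point persists under small changes of $\gamma'(0)$. The regular points of $\exp_F$ that are mapped to $F$ are isolated, hence countable. So after rotating $\gamma$ slightly, we have $\gamma(t)\ne F$ for $0<t<t_0$. Then $\gamma|_{[0,t_0)}$ is nowhere tangent to itself, as otherwise $\gamma$ would have a period less than $t_0$. If $\gamma(t_0)=F$ and $\gamma$ crosses itself there, we slide $F$ slightly along $\gamma$. We may thus also assume that near $F$ the set $\gamma([0,t_0])$ lies on a single geodesic arc.

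Choose $y$ and $z$ on the two geodesics that leave $F$ at $120\dg$ to $\gamma'(0)$. Take them so close to $F$ that the segments $Fy$ and $Fz$ meet $\gamma([0,t_0])$ only at $F$ and lie in a small convex ball. In this ball, consider
\[
W(p)=\cos\angle ypz=\ip{\nabla r_y}{\nabla r_z}.
\]
As in Lemma~\ref{lem:mono}, $W$ has positive derivative at $F$ in the directions $\nabla r_y$ and $\nabla r_z$, and hence in the direction $\gamma'(0)=\nabla r_y+\nabla r_z$. So near $F$ the level set $W=-\frac12$ is a regular curve $F_s$, with $F_0=F$, transversal to these three directions.

Let $\gamma_s$ be the geodesic from $F_s$ with unit initial velocity $\nabla r_y+\nabla r_z$. Together with the segments $F_sy$ and $F_sz$, it forms a balanced tripod. The normal component of $\partial_s\gamma_s|_{s=0}$ solves the Jacobi equation along $\gamma$ and is nonzero at $t=0$. By Sturm's separation theorem, it changes sign at some $t_1\in(0,t_0)$. So for small $s\ne0$, the geodesic $\gamma_s$ passes from one side of $\gamma$ to the other near $\gamma(t_1)$. Stop $\gamma$ and $\gamma_s$ at such a meeting point $x$. The two tripods now form a framework with terminals $x,y,z$.

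The first tripod is nowhere tangent to itself. So for small $s$, an overlap could only occur between corresponding edges of the two tripods, at nearly equal parameters. Then $F_s$ would lie on the short geodesic through $F$ tangent to that edge. Transversality rules this out.

By Lemma~\ref{lem:frame} we obtain a net with balanced vertices $F\ne F_s$. At each of $x,y,z$, two edges end in nearly the same direction, and strands passing through contribute nothing to the sum of unit vectors. So exactly these three vertices are unbalanced.
\end{proof}

\begin{corollary}\label{cor:positive}
A complete plane $\Sigma$ with $K\ge0$ satisfies $f_\Sigma(3)=1$ if and only if it is flat. In particular, the bound fails on complete planes with $K>0$ and arbitrarily small total curvature.
\end{corollary}

\begin{proof}
The flat case is contained in Theorem~\ref{thm:main}. Otherwise, take a geodesic $\gamma$ with $K(\gamma(0))>0$. The solution of $j''+Kj=0$ with $j(0)=1$ and $j'(0)=0$ has a strict local maximum at $0$ and is concave as long as it is positive. So it vanishes on both sides of $0$, and Theorem~\ref{thm:conjugate} applies.

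For the last assertion, take the graph of $\varepsilon\sqrt{1+|\zeta|^2}$ over $\mathbb C$. It is complete, has $K>0$, and has total curvature $2\pi\bigl(1-(1+\varepsilon^2)^{-1/2}\bigr)$.
\end{proof}

\end{document}
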